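\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Rs}{\tilde{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Normality of the blow-up at a special module]
{A short proof of the normality of the blow-up at a special module}
\author{Claude}
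\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 13C14, 14E16, 32S25}

\begin{abstract}
Let $M$ be a reflexive module on a normal surface singularity $X$.
Romano-Vel\'azquez described the normalization of the Raynaud-Gruson blow-up of
$X$ at $M$ as a contraction of a resolution, and proved that the blow-up is
already normal when $X$ is Gorenstein and $M$ is special. We give short proofs of
both theorems. Normality at a point follows from the Leray sequence and
Nakayama's lemma, once we choose sections of $M$ that become dependent at that
point. The proof uses neither complete ideals nor the structure theory of special
modules, and it shows that the Gorenstein hypothesis can be dropped. For an
arbitrary reflexive module, the same proof gives a sharp bound on the failure of
normality.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,x)$ be a complex normal surface singularity and let $M$ be a reflexive
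$\OO_X$-module of rank $r$. Among the modifications of $X$ on which $M$ becomes
locally free modulo torsion there is a smallest one, the Raynaud-Gruson blow-up
$\Bl_M(X)$; see~\cite{RG,OZ,Vi}. Gustavsen and Ile~\cite[\S~4]{GI} proved that it
is normal whenever $X$ is rational, and they determined which exceptional curves
appear on it. Over other singularities it need not be normal.

On a resolution $\pi\colon\Rs\to X$, the module $M$ gives the vector bundle
$\cM=(\pi^*M)^{\vee\vee}$, the \emph{full sheaf} of Esnault~\cite{Es} and
Kahn~\cite{Ka}. The resolution is \emph{adapted} to $M$ if $\cM$ is globally
generated. Romano-Vel\'azquez~\cite[Theorem~1]{Ro} proved the following statement
for the minimal adapted resolution (see Theorem~\ref{th:contraction}).

\begin{introtheorem}\label{th:intro1}
Let $M$ be a reflexive module on a normal surface singularity $(X,x)$, and let
$\Rs$ be a resolution adapted to $M$. Contracting the exceptional curves
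$E_j\subset\Rs$ with $c_1(\cM)\cdot E_j=0$ yields the normalization of
$\Bl_M(X)$.
\end{introtheorem}

The harder question is whether one has to normalize at all. Extending a
definition of Wunram~\cite{Wu}, Fern\'andez de Bobadilla and
Romano-Vel\'azquez~\cite{BR} call $M$ \emph{special} if
$\dim_\CC R^1\pi_*(\cM^\vee)=rp_g$ on every resolution, where $p_g$ is the
geometric genus. The next statement is~\cite[Theorem~2]{Ro}, without the
assumption made there that $X$ is Gorenstein (see Theorem~\ref{th:normal}).

\begin{introtheorem}\label{th:intro2}
Let $M$ be a special module on a normal surface singularity $(X,x)$. Then
$\Bl_M(X)$ is normal.
\end{introtheorem}

The proof in~\cite{Ro}, like the one in~\cite{GI}, goes through Lipman's theory
of complete ideals~\cite{Li}. It takes several structural results on special
modules over Gorenstein singularities from~\cite{BR}:
\begin{itemize}
\item the canonical cycle of the minimal adapted resolution is effective, and it
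is disjoint from the degeneracy curve of $r$ generic sections of $\cM$;
\item $\cM$ is an extension of $\det\cM$ by a trivial bundle, and
$R^1\pi_*\det\cM$ has dimension $p_g$.
\end{itemize}
Two inductions then show that all powers of the fractional ideal $\pi_*\det\cM$
are complete. The $p_g$-ideals of Okuma, Watanabe and Yoshida~\cite{OWY} have the
same property, for a similar cohomological reason.

We use none of these results, and test normality one point at a time. Given a
point $b$ of the blow-up, we choose $r$ elements of $M$ whose degeneracy locus
passes through $b$ and contains no exceptional curve. Specialty forces the
cokernel that they define on the normalization to be generated by functions from
$X$. By Nakayama's lemma, the normalization is then trivial at $b$.

The study of $M$ through the degeneracy locus of $r$ sections goes back to Artin
and Verdier~\cite{AV}. Reading specialty from the dual sequence is an idea
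of~\cite{Wu} and~\cite{BR}, where it is applied on a resolution. What we add is to
write that sequence on the blow-up itself, and to make the sections degenerate at
a prescribed point. Our proof of Theorem~\ref{th:intro1} is the standard argument
with the Pl\"ucker line bundle.

The paper is arranged as follows. In \S~\ref{sec:pre} we fix notation and
recall the construction of the blow-up. In \S~\ref{sec:adapted} we map an adapted
resolution to it. Both theorems are proved in \S~\ref{sec:normal}. The two
examples of \S~\ref{sec:cones} are not needed for the proofs.

\section{Preliminaries}\label{sec:pre}

This section contains the definitions and the two general facts about proper
morphisms that we use.

\subsection{Setting and notation}
The singularity $(X,x)$ may be a normal complex analytic surface germ, or the
spectrum of a two-dimensional complete normal local $\CC$-algebra with residue
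field $\CC$. In the first case we shrink the representative whenever necessary.
Put $R=\OO_{X,x}$ and $U=X\setminus\{x\}$. Points are closed points, and
$\cF(y)=\cF_y/\mathfrak m_y\cF_y$ is the fibre of a coherent sheaf $\cF$ at a
point $y$. If $p\colon Y\to X$ is proper and $\cF$ is coherent on $Y$, we write
\[
H^i(\cF)=(R^ip_*\cF)_x,\qquad h^i(\cF)=\dim_\CC H^i(\cF).
\]
A resolution $\pi\colon\Rs\to X$ is required to be an isomorphism over $U$, and
$E_1,\dots,E_n$ are its irreducible exceptional curves. We have
$H^0(\OO_{\Rs})=R$ because $X$ is normal, and $p_g=h^1(\OO_{\Rs})$ by definition.

For the following facts see~\cite[III.11]{Ha}, and~\cite{BS,GR} in the analytic
case.
\begin{itemize}
\item[(V)] \emph{Vanishing.} $H^i(\cF)=0$ for
$i>\dim\bigl(\Supp\cF\cap p^{-1}(x)\bigr)$.
\item[(S)] \emph{Stein factorization.} A proper birational morphism
$g\colon Z\to B$, with $Z$ normal and $B$ reduced, factors as $\nu\circ h$, where
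$\nu\colon\bar B\to B$ is the normalization and $h_*\OO_Z=\OO_{\bar B}$. The
morphism $h$ has connected fibres, and it is an isomorphism away from its fibres
of positive dimension.
\end{itemize}

\subsection{Full sheaves and special modules}
From now on $M$ is a reflexive $\OO_X$-module of rank $r\geq1$, identified with
its stalk at $x$. Reflexive sheaves on a smooth surface are locally free. This
applies to $M|_U$, and to the full sheaf $\cM=(\pi^*M)^{\vee\vee}$ on a
resolution $\Rs$. The sheaf $\pi_*\cM$ is torsion-free, contains $M$, and agrees
with $M$ on $U$. Since $M$ is reflexive, it follows that $H^0(\cM)=M$.

\begin{definition}[\cite{BR}]
The \emph{specialty defect} of $\cM$ is $d(\cM)=h^1(\cM^\vee)-rp_g$. The module
$M$ is \emph{special} if $d(\cM)=0$ on every resolution.
\end{definition}

\subsection{The blow-up at a module}\label{sec:blowup}
Fix a finite-dimensional vector subspace $V\subset M$ that generates $M$, and let
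$G$ be the Grassmannian of $r$-dimensional quotients of $V$. The surjection
$V\otimes\OO_U\to M|_U$ defines a morphism $U\to G$. Let
\[
B\subset X\times G
\]
be the closure of its graph, with the reduced structure. The Pl\"ucker
coordinates of $U\to G$ generate the fractional ideal
$\bigwedge^rM/\mathrm{tor}$. So $B$ is the blow-up of this fractional ideal,
which is the usual construction of $\Bl_M(X)$; see~\cite{OZ}
and~\cite[Theorem~3.3]{Vi}.

The surface $B$ is irreducible, and $B\to X$ is proper and an isomorphism over
$U$. Its fibre $F\subset G$ over $x$ has dimension at most one. Let
$V\otimes\OO_B\to\cQ$ be the pull-back of the universal quotient on $G$. A point
$c\in F$, being a point of $G$, is determined by the subspace
\[
K_c=\ker\bigl(V\to\cQ(c)\bigr),
\]
which has codimension $r$ in $V$.

\section{Adapted resolutions and the blow-up}\label{sec:adapted}

Recall that a resolution is adapted to $M$ if $\cM$ is globally generated. We
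need the universal property of $B$ in the following form.

\begin{proposition}\label{prop:g}
A resolution $\pi\colon\Rs\to X$ is adapted to $M$ if and only if it factors
through a morphism $g\colon\Rs\to B$. In that case $g^*\cQ=\cM$.
\end{proposition}

\begin{proof}
If $\pi$ is adapted, then $V\otimes\OO_{\Rs}\to\cM$ is surjective, because $V$
generates $M=H^0(\cM)$. This defines a morphism $\Rs\to X\times G$. It maps the
dense open set $\pi^{-1}(U)$ to the graph, so it factors through $B$.

Conversely, suppose that $g$ exists. Then $g^*\cQ$ and $\pi^*M/\mathrm{tor}$ are
torsion-free quotients of $V\otimes\OO_{\Rs}$ that agree over $U$, so they are
equal. Being locally free, this sheaf equals its double dual $\cM$, which is
therefore globally generated.
\end{proof}

In particular, resolving the singularities of $B$ produces an adapted resolution.

\section{Normality and normalization of the blow-up}\label{sec:normal}

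In this section we prove the two theorems. We begin by choosing the sections.

\begin{lemma}\label{lem:sections}
Suppose that $\dim F=1$, and let $b\in F$. There are $s_1,\dots,s_r\in V$ such
that the locus $D\subset B$ where they are linearly dependent as sections of
$\cQ$ contains $b$ and meets $F$ in a finite set.
\end{lemma}

\begin{proof}
Pick a point $c_i\neq b$ on each one-dimensional irreducible component of $F$.
The subspaces $K_b$ and $K_{c_i}$ are distinct and have the same dimension, so
$K_b\not\subset K_{c_i}$. A complex vector space is not a finite union of proper
subspaces. Hence we can choose successively
\[
s_1\in K_b\setminus\bigcup_iK_{c_i},\qquad
s_j\in V\setminus\bigcup_i\bigl(K_{c_i}+\langle s_1,\dots,s_{j-1}\rangle\bigr)
\quad(2\leq j\leq r).
\]
Then $s_1$ vanishes at $b$, and $s_1,\dots,s_r$ are independent at every $c_i$.
So the closed set $D$ contains $b$ but no curve of $F$.
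\end{proof}

Let $\nu\colon\bar B\to B$ be the normalization, and put
\[
\cN=\nu_*\OO_{\bar B},\qquad \cC=\cN/\OO_B.
\]
The coherent sheaf $\cC$ is supported in $F$, and $B$ is normal exactly when
$\cC=0$.

\begin{theorem}\label{th:normal}
Let $M$ be a reflexive module on a normal surface singularity $(X,x)$, and let
$\cM$ be its full sheaf on an adapted resolution. Then
\[
\dim_\CC\cC(b)\leq d(\cM)\qquad\text{for every }b\in F.
\]
In particular, $\Bl_M(X)$ is normal if $d(\cM)=0$, and hence if $M$ is special.
\end{theorem}

\begin{proof}
If $F$ is finite, then $B\to X$ is finite and birational. So $B=X$, the module
$M$ is free, and both sides are zero. Assume that $\dim F=1$.

We first compute the defect on $B$. Let $g\colon\Rs\to B$ be as in
Proposition~\ref{prop:g}. By~(S) we have $g_*\OO_{\Rs}=\cN$. For a vector bundle
$\cF$ on $B$, the Leray sequence, the projection formula and~(V) give the exact
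sequence
\[
0\to H^1(\cF\otimes\cN)\to H^1(g^*\cF)\to H^0(\cF\otimes R^1g_*\OO_{\Rs})
\to H^2(\cF\otimes\cN)=0.
\]
The sheaf $R^1g_*\OO_{\Rs}$ has finite support, so the dimension of the $H^0$
term depends only on the rank of $\cF$. Taking $\cF=\cQ^\vee$ and $\cF=\OO_B^r$
and subtracting, we get
\begin{equation}\label{eq:defect}
h^1(\cQ^\vee\otimes\cN)-h^1(\cN^r)=h^1(\cM^\vee)-rp_g=d(\cM).
\end{equation}

Now fix $b\in F$, take $s_1,\dots,s_r$ and $D$ from Lemma~\ref{lem:sections}, and
put
\[
\cA=\coker\bigl(\cQ^\vee\xrightarrow{(s_1,\dots,s_r)}\OO_B^r\bigr).
\]
The support of $\cA$ is $D$, so $\cA(b)\neq0$. As $D\cap F$ is finite, (V) shows
that $H^1$ vanishes for every coherent sheaf supported in $D$. Tensoring with
$\cN$ gives the exact sequence
\[
0\to\cQ^\vee\otimes\cN\to\cN^r\to\cA\otimes\cN\to0,
\]
where the first map is injective because it is generically an isomorphism and its
source is torsion-free. Its cohomology sequence ends with
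\[
H^0(\cN^r)\xrightarrow{\ \alpha\ }H^0(\cA\otimes\cN)\to H^1(\cQ^\vee\otimes\cN)
\to H^1(\cN^r)\to0.
\]
By~\eqref{eq:defect}, the cokernel of $\alpha$ has dimension $d(\cM)$.

Finally, $\cA\otimes\cN$ maps onto the skyscraper sheaf
$\cA(b)\otimes_\CC\cC(b)$, with kernel supported in $D$. Hence the induced map
\[
\beta\colon H^0(\cA\otimes\cN)\to\cA(b)\otimes_\CC\cC(b)
\]
is surjective. Every element of $H^0(\cN)=H^0(\OO_{\Rs})=R$ is a section of
$\OO_B$, and so maps to zero in $\cC$. Thus $\beta\circ\alpha=0$, and therefore
\[
\dim_\CC\cA(b)\cdot\dim_\CC\cC(b)\leq\dim_\CC\coker\alpha=d(\cM).
\]
Since $\cA(b)\neq0$, the inequality of the theorem follows. If $d(\cM)=0$, then
$\cC=0$ by Nakayama's lemma, and $B$ is normal.
\end{proof}

It remains to identify the normalization for an arbitrary reflexive module.

\begin{theorem}\label{th:contraction}
Let $M$ be a reflexive module on a normal surface singularity $(X,x)$, and let
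$\Rs$ be an adapted resolution, for instance the minimal one. Then the
normalization of $\Bl_M(X)$ is the contraction of the curves $E_j\subset\Rs$ with
$c_1(\cM)\cdot E_j=0$.
\end{theorem}

\begin{proof}
Factor the morphism of Proposition~\ref{prop:g} as $g=\nu\circ h$. By~(S), the
morphism $h\colon\Rs\to\bar B$ is the contraction of those $E_j$ that it maps to
points. Since $\nu$ is finite, these are the $E_j$ that $g$ maps to points. Now
$\det\cM=g^*\det\cQ$, and $\det\cQ$ is ample on $F$, being the restriction of the
Pl\"ucker line bundle of $G$. So $g(E_j)$ is a point if and only if $\det\cM$ has
degree zero on $E_j$.
\end{proof}

\section{Examples via cones}\label{sec:cones}

In this section we show that Theorem~\ref{th:normal} gives normality in cases
outside the scope of~\cite{GI,Ro}, and that its bound is sharp.

Let $\Gamma$ be a smooth projective curve of genus $q\geq1$. Let $L$ and $T$ be
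line bundles on $\Gamma$ such that $L$ is effective of degree $k\geq1$ and
$\deg T>k+2q-2$. Let $X$ be the germ at the vertex of the cone
$\Spec\bigoplus_{m\geq0}H^0(\Gamma,T^m)$, and let $M$ be the reflexive module of
rank one given by $\bigoplus_{m\in\mathbb Z}H^0(\Gamma,L\otimes T^m)$. The cone
is resolved by the total space $p\colon X_0\to\Gamma$ of $T^{-1}$, and for every
line bundle $L'$ on $\Gamma$ we have
\[
H^i(X_0,p^*L')=\bigoplus_{m\geq0}H^i(\Gamma,L'\otimes T^m).
\]
The summands of $M$ with $m<0$ vanish, so $M=H^0(p^*L)$. These sections generate
$p^*L$ except at the base points of $L$ on the zero section. Hence $p^*L$ is the
full sheaf of $M$ on $X_0$. By Riemann-Roch and the bound on $\deg T$,
\begin{equation}\label{eq:cone}
p_g=q,\qquad h^1(p^*L^{-1})=q+k-1,\qquad d(p^*L)=k-1.
\end{equation}

\begin{example}
Take $q\geq2$ and $L=\OO_\Gamma(P)$ for a point $P$. Then $X$ is not rational. It
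is not Gorenstein either, since $0<2q-2<\deg T$ prevents $\omega_\Gamma$ from
being a power of $T$. The bundle $L\otimes T$ has no base points, so the base
scheme of $p^*L$ is the reduced point $P$ of the zero section. Let
$\sigma\colon\Rs\to X_0$ be the blow-up of this point, with exceptional curve
$E'$. Then $\Rs$ is adapted, and $\cM=(\sigma^*p^*L)(-E')$. Since
$\sigma_*\OO(E')=\OO_{X_0}$ and $R^1\sigma_*\OO(E')=0$, we get
$d(\cM)=d(p^*L)=0$. Hence $\Bl_M(X)$ is normal.
\end{example}

\begin{example}
Let $\Gamma$ be a smooth plane curve of degree $k+1\geq3$, and take
$L=\OO_\Gamma(1)(-P)$ for a point $P$. Then $V=H^0(\Gamma,L)$ is a pencil of
degree $k$ without base points. So $X_0$ is adapted, and $d(\cM)=k-1$
by~\eqref{eq:cone}. Twisting
\[
0\to L^{-1}\to V\otimes\OO_\Gamma\to L\to0
\]
by $T^m$ for $m\geq1$ shows that $V$ generates $M$. Thus $g$ maps the zero
section onto $F=G=\mathbb P^1$ with degree $k$. In particular $g$ is finite, so
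it is the normalization. A general point $b\in F$ has $k$ preimages, which gives
$\dim_\CC\cC(b)\geq k-1$. Therefore the bound of Theorem~\ref{th:normal} is
attained for every positive value of the defect. When $\Gamma$ is the Fermat
cubic, $T=\OO_\Gamma(1)$ and $P=[1:-1:0]$, this is the non-normal blow-up that is
checked by computer at the end of~\cite{Ro}.
\end{example}

\end{document}
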